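\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\cl}{{\rm cl}}
\newcommand{\ba}{\backslash}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{The Excluded Minors of Generalised Spike Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bastida et al.\ (2025) showed that the class of spike minors has finitely many excluded minors, and listed them. Spikes are the case $s=t=2$ of $(s,t)$-spikes. We prove that, for all $s$ and $t$, the class of minors of $(s,t)$-spikes has finitely many excluded minors, and we give close upper and lower bounds on the size of the largest one.
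\end{abstract}

\maketitle

\section{Introduction}

Spikes are a standard source of bad behaviour in matroid theory. They can have arbitrarily many inequivalent representations over a fixed finite field~\cite{ovw96}, and they show that binary matroids cannot be recognised with polynomially many oracle calls~\cite{sey81}. Mayhew et al.~\cite{may21} used them to build minor-closed classes whose excluded minors outnumber their members, and asked for a proof that the class of all spike minors nevertheless has only finitely many excluded minors~\cite[Problem~3.11]{may21}. Bastida et al.~\cite{bas25} settled this by finding the complete list. Each matroid on their list has at most eight elements. In this paper, we extend their finiteness theorem to every class of generalised spikes.

Let $s$ and $t$ be positive integers. A matroid is an {\em $(s,t)$-spike} if its ground set has a partition into at least $\max\{s,t\}$ pairs, called {\em legs}, such that
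\begin{enumerate}[(i)]
\item every union of $s$ legs is a circuit, and
\item every union of $t$ legs is a cocircuit.
\end{enumerate}
These matroids were introduced by Brettell et al.~\cite{bre19} for $s=t$, and by Brettell and Grace~\cite{bg22} in general. They showed that these are the only sufficiently large matroids in which every $s$ elements lie in a $2s$-element circuit and every $t$ elements lie in a $2t$-element cocircuit. We write $\cS_{s,t}$ for the class of minors of $(s,t)$-spikes. Thus $\cS_{2,2}$ is the class considered in~\cite{bas25}, and duality interchanges $\cS_{s,t}$ and $\cS_{t,s}$. As we shall see, the classes $\cS_{s,t}$ increase with $s$ and $t$, and every matroid belongs to one of them.

In our first main result, $f_n$ denotes the $n$th Fibonacci number, where $f_1=f_2=1$.

\begin{theorem}
\label{main1}
For all positive integers $s$ and $t$, the class $\cS_{s,t}$ has finitely many excluded minors. Moreover, if $M$ is one of them, then
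\begin{enumerate}[{\rm (i)}]
\item $|E(M)|\le (s+t)f_{2s+2t-1}$, and
\item $r(M)\le 3s-2$ if $r^*(M)>t$, and $r^*(M)\le 3t-2$ if $r(M)>s$.
\end{enumerate}
\end{theorem}

\noindent The proof does not use the results of~\cite{bas25}. When $s=t=2$, part (ii) says that an excluded minor of rank and corank at least three has at most eight elements. This is the exact bound, since $P_8$ is an excluded minor~\cite{bas25}. We do not rederive the list for $\cS_{2,2}$, and we give an explicit list only when $s=1$ or, dually, $t=1$ (Lemma~\ref{one}).

Our second main result shows that the short list of small matroids for $\cS_{2,2}$ is not typical, and that Theorem~\ref{main1} leaves little room for improvement when $s=t$. Let $\mu(s,t)$ be the largest number of elements in an excluded minor for $\cS_{s,t}$.

\begin{theorem}
\label{main2}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item For each fixed $t$, we have $\mu(s,t)=\Theta(s^{2t-1})$ as $s\to\infty$.
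\item The function $\mu(t,t)$ grows exponentially, with
$$6.75\le \liminf_{t\to\infty}\mu(t,t)^{1/t}\le \limsup_{t\to\infty}\mu(t,t)^{1/t}\le \frac{7+3\sqrt5}{2}<6.855.$$
\item Up to isomorphism, $\cS_{t,t}$ has $2^{2^{\Theta(t^2)}}$ excluded minors.
\item For each $s$, there is a $t$ such that $\cS_{s,t}$ has an excluded minor of rank $3s-2$ and corank greater than $t$.
\end{enumerate}
\end{theorem}

\noindent We have not been able to close the gap in (ii).

Bastida et al.\ also found the minor-minimal $3$-connected matroids outside $\cS_{2,2}$. Lemos and Oxley~\cite{lo03} proved that if $N$ is a non-empty matroid and $M$ is a minor-minimal $3$-connected matroid having $N$ as a minor, then $|E(M)|$ is bounded in terms of $N$. Applying this to each excluded minor for $\cS_{s,t}$ gives the following corollary.

\begin{corollary}
For all positive integers $s$ and $t$, there are finitely many minor-minimal $3$-connected matroids outside $\cS_{s,t}$.
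\end{corollary}

Undefined notation is as in Oxley~\cite{ox11}. Section~\ref{prelim} characterises the members of $\cS_{s,t}$ by rank inequalities and draws some consequences. Theorems~\ref{main1} and~\ref{main2} are then proved in Sections~\ref{proof1} and~\ref{proof2}, respectively.

\section{Preliminaries}
\label{prelim}

Our starting point is the following lemma, which collects three results of Brettell and Grace~\cite[Section~5]{bg22}.

\begin{lemma}
\label{bg}
Let $M$ be an $(s,t)$-spike with $m$ legs. Then $m\ge s+t-1$ and $r(M)=m+s-t$. Each circuit of $M$ either is a union of $s$ legs or meets at least $m-t+2$ legs.
\end{lemma}

For $X\subseteq E(M)$, let $\nu_M(X)=|X|-r_M(X)$ and $\delta_M(X)=r(M)-r_M(X)$, so that $\delta_M(X)=\nu_{M^*}(E(M)-X)$. We write $x^+$ for $\max\{x,0\}$.

Let $N$ be a matroid whose components each have at most two elements. Its circuits are pairwise disjoint sets of size one or two, which we call {\em spines}. Note that $\nu_N(X)$ is the number of spines contained in $X$. Now let $a$ and $b$ be non-negative integers, and let $M$ be a matroid on $E(N)$ with $r(M)=r(N)+a-b$. Put
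\begin{align*}
\varepsilon(X)&=r_N(X)+a-r_M(X)\\
&=\nu_M(X)-\nu_N(X)+a=\delta_M(X)-\delta_N(X)+b.
\end{align*}
We say that $N$ is an {\em $(a,b)$-skeleton} of $M$ if, for all $X\subseteq E(M)$,
$$0\le \varepsilon(X)\le (a-\nu_N(X))^+ + (b-\delta_N(X))^+.$$
For each $X$, this condition is equivalent to each of
\begin{align}
\nu_N(X)-a&\le \nu_M(X)\le (\nu_N(X)-a)^+ + (b-\delta_N(X))^+, \label{nu}\\
\delta_N(X)-b&\le \delta_M(X)\le (\delta_N(X)-b)^+ + (a-\nu_N(X))^+. \label{delta}
\end{align}
Hence, if $N$ is an $(a,b)$-skeleton of $M$, then $N^*$ is a $(b,a)$-skeleton of $M^*$, and
\begin{equation}
\label{exact}
\begin{aligned}
\nu_M(X)&=(\nu_N(X)-a)^+ &&\text{if $\delta_N(X)\ge b$},\\
\delta_M(X)&=(\delta_N(X)-b)^+ &&\text{if $\nu_N(X)\ge a$}.
\end{aligned}
\end{equation}

The next lemma gives two ways to enlarge a matroid with a skeleton. The second adapts the extension of a generalised spike by a tip in~\cite{bre19,bg22}.

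\begin{lemma}
\label{extend}
Let $N$ be an $(a,b)$-skeleton of $M$, and let $N'$ be an extension of $N$ by an element $p$.
\begin{enumerate}[{\rm (i)}]
\item If $p$ is a coloop of $N'$, then $N'$ is an $(a,b+1)$-skeleton of the free extension of $M$ by $p$.
\item If $p$ is a loop of $N'$, or is parallel to a coloop $q$ of $N$, then $N'$ is an $(a,b)$-skeleton of some extension of $M$ by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=E(M)$. In both parts, the extension $M'$ of $M$ will have rank $r(M)$, and (\ref{delta}) is unchanged for subsets of $E$. So we need only check (\ref{delta}) for $X'=X\cup\{p\}$, where $X\subseteq E$. In (i), we have $\delta_{M'}(X')=(\delta_M(X)-1)^+$, while $\delta_{N'}(X')=\delta_N(X)$ and $\nu_{N'}(X')=\nu_N(X)$. Replacing $b$ by $b+1$ reduces the lower bound in (\ref{delta}) by one and the upper bound by at most one, and the upper bound stays non-negative. Thus (i) holds.

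For (ii), let $Q=\emptyset$ if $p$ is a loop, and let $Q=\{q\}$ otherwise. Let $\cF$ consist of $E$ and all flats $F$ of $M$ with $Q\subseteq F$ and $\nu_N(F)\ge a$. Every flat containing a member of $\cF$ is in $\cF$. Let $F_1,F_2\in\cF-\{E\}$ be a modular pair. By (\ref{exact}), $\varepsilon(F_i)=0$ and $r_M(\cl_N(F_i))=r_M(F_i)$. Hence each $F_i$ is a flat of $N$, and so is a union of components of $N$. Therefore the pair is also modular in $N$, and
$$\varepsilon(F_1\cap F_2)+\varepsilon(F_1\cup F_2)=\varepsilon(F_1)+\varepsilon(F_2)=0.$$
So $\varepsilon(F_1\cap F_2)=0$, which implies that $\nu_N(F_1\cap F_2)\ge a$. Thus $\cF$ is a modular cut. Let $M'$ be the corresponding extension, and let $F=\cl_M(X)$.

Suppose that $F\in\cF$. Then $X\cup Q\subseteq F$, so $\delta_{M'}(X')=\delta_M(F)=\delta_M(X\cup Q)$. As $\delta_{N'}(X')=\delta_N(X\cup Q)$, the lower bound for $X'$ follows from that for $X\cup Q$. The upper bound holds because $\delta_M(F)=(\delta_N(F)-b)^+\le(\delta_N(X\cup Q)-b)^+$.

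Now suppose that $F\notin\cF$, so that $\delta_{M'}(X')=\delta_M(X)-1$. Adding $p$ to $X$ either lowers $\delta_{N'}$ by one or raises $\nu_{N'}$ by one, but not both. So the upper bound drops by at most one. If $Q\not\subseteq X$, then the lower bound drops by one. If $Q\subseteq X$, then $\nu_N(X)\le\nu_N(F)<a$, so $\varepsilon(X)\ge1$ and the lower bound for $X$ is strict. In either case, (\ref{delta}) holds for $X'$.
\end{proof}

We can now describe $\cS_{s,t}$. The next lemma takes the place of the description of spike minors in~\cite[Lemma~2.3]{bas25}.

\begin{lemma}
\label{char}
A matroid is in $\cS_{s,t}$ if and only if it has an $(a,b)$-skeleton for some $a<s$ and $b<t$.
\end{lemma}

\begin{proof}
Let $M$ be an $(s,t)$-spike with $m$ legs, let $N$ be the matroid on $E(M)$ whose circuits are the legs, and let $(a,b)=(s-1,t-1)$. By Lemma~\ref{bg}, $r(M)=r(N)+a-b$. If $\delta_N(X)\ge b$, then the circuits of $M|X$ are the unions of $s$ legs in $X$, so the first line of (\ref{exact}) holds. The second line holds by duality. Suppose that $\nu_N(X)<a$ and $\delta_N(X)<b$. Then $X$ meets $m-\nu_N(X)-\delta_N(X)>a-\nu_N(X)$ legs in exactly one element. Completing $a-\nu_N(X)$ of these legs gives a spanning set by (\ref{exact}), so (\ref{delta}) holds. Thus $N$ is an $(a,b)$-skeleton of $M$.

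Next, let $N$ be an $(a,b)$-skeleton of an arbitrary matroid $M$, and let $e$ be an element that is not a coloop of $M$. If $e$ is not a coloop of $N$, then $N\ba e$ is an $(a,b)$-skeleton of $M\ba e$. If $e$ is a coloop of $N$, then (\ref{delta}) applied to $E(M)-\{e\}$ gives $b\ge1$, and $N\ba e$ is an $(a,b-1)$-skeleton of $M\ba e$. Every minor can be obtained by repeatedly deleting non-coloops and contracting non-loops. So, by duality, each member of $\cS_{s,t}$ has a skeleton as claimed.

Conversely, suppose that $M$ has such a skeleton. Using Lemma~\ref{extend}(i) and its dual, enlarge $M$ until $(a,b)=(s-1,t-1)$. Using Lemma~\ref{extend}(ii) and its dual, add $s+t$ loops to the skeleton, and then turn each of its loops and coloops into a two-element component. The resulting matroid has $M$ as a minor, and has an $(s-1,t-1)$-skeleton that is a direct sum of at least $s+t$ copies of $U_{1,2}$. By (\ref{exact}), it is an $(s,t)$-spike.
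\end{proof}

In particular, $\cS_{s,t}\subseteq\cS_{s',t'}$ whenever $s\le s'$ and $t\le t'$. Also, every matroid $M$ is in one of these classes, as the free matroid on $E(M)$ is an $(r(M),|E(M)|)$-skeleton of $M$.

\begin{lemma}
\label{one}
The following are equivalent for a rank-$r$ matroid $M$:
\begin{enumerate}[{\rm (i)}]
\item $M\in\cS_{1,t}$;
\item either $r\le1$ and $M$ has at most $2t$ non-loop elements, or $r\ge2$, each parallel class has size at most two, and the simplification of $M$ is $U_{r,n}$ for some $n\le r+t-1$;
\item $M$ has no minor isomorphic to $U_{1,2t+1}$, $U_{2,t+2}$, $U_{1,3}\oplus U_{1,1}$, or $U_{2,3}\oplus U_{1,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{delta}), $N$ is a $(0,b)$-skeleton of $M$ precisely when $M$ is the truncation of $N$ to rank $r(N)-b$. So (i) and (ii) are equivalent. None of the four matroids in (iii) satisfies (ii), so (i) implies (iii). Assume (iii). If $r\le1$, then (ii) is immediate. If $r\ge2$, then excluding $U_{1,3}\oplus U_{1,1}$ bounds the parallel classes. Excluding $U_{2,3}\oplus U_{1,1}$ forces each circuit of size at least three to be spanning, so the simplification is some $U_{r,n}$. Excluding $U_{2,t+2}$ gives $n\le r+t-1$.
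\end{proof}

From now on, when $s$ and $t$ are understood, a {\em skeleton} is an $(a,b)$-skeleton with $a<s$ and $b<t$. A union of exactly $a+1$ of its spines is a {\em standard} set. A circuit of $M$ is {\em small} if it has at most $2s$ elements. A set $Z$ is a {\em core} of $M$ if $(M|Z)^*$ is a loopless rank-$2$ matroid with at most $s+1$ parallel classes, each of size at most two. These classes are the {\em parts} of $Z$. The circuits of $M|Z$ are then the complements in $Z$ of the parts. Thus they are small, and any two of them have union $Z$. Note also that $r(Z)=|Z|-2\le 2s$.

\begin{lemma}
\label{circ}
Let $N$ be an $(a,b)$-skeleton of $M$, where $a<s$.
\begin{enumerate}[{\rm (i)}]
\item $N$ has $r^*(M)+a-b$ spines, and every standard set is dependent in $M$.
\item If $X$ is dependent in $M$ and contains no standard set, then $r_N(X)>r(M)-a$. So every circuit $C$ of $M$ with $r_N(C)\le r(M)-a$ is standard.
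\item If $r(M)\ge2s$, then every standard set is a circuit, and any $a+2$ spines are the parts of a core.
\item If $r(M)\ge 2s$ and a core contains two standard sets, then it has exactly $a+2$ parts, and each is a spine.
\item If $r(M)\ge3s-1$, then the standard sets are precisely the small circuits.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r(N)-b=r(M)-a$, parts (i) and (ii) follow from (\ref{nu}). Suppose that $r(M)\ge2s$. If $X$ is a union of at most $a+2$ spines, then $r_N(X)\le a+2\le r(M)-a$. By (i) and (ii), the circuits of $M|X$ are therefore the standard subsets of $X$. This gives (iii). Two standard subsets of a core $Z$ involve at least $a+2$ spines. By (iii), $a+2$ of these form a core $Z'\subseteq Z$. As $Z'$ contains two circuits of $M|Z$, we have $Z'=Z$, and (iv) follows. Lastly, if $r(M)\ge3s-1$, then $r(M)-a\ge2s$, so (v) follows from (ii) and (iii).
\end{proof}

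The last lemma of this section is a converse that we use to construct skeletons.

\begin{lemma}
\label{build}
Let $M$ be a matroid with $r(M)\ge2a$, and let $N$ be a matroid on $E(M)$ whose components have size at most two. Suppose that every union of $a+1$ spines is a circuit of $M$, and that $r_N(C)>r(M)-a$ for every other circuit $C$ of $M$. Then $N$ is an $(a,b)$-skeleton of $M$, where $b=r^*(M)+a-r^*(N)$.
\end{lemma}

\begin{proof}
Once $a$ spines in a set $X$ have been chosen, each further spine creates a new circuit of $M$. So $\nu_M(X)\ge\nu_N(X)-a$, and taking $X=E(M)$ shows that $b\ge0$. Let $h=r(M)-a=r(N)-b$. The upper bound in (\ref{nu}) is equivalent to
$$r_M(X)\ge\min\{\nu_N(X),a\}+\min\{r_N(X),h\}.$$
Take a union $Y$ of $\min\{\nu_N(X),a\}$ spines in $X$. Then $r_N(Y)\le a\le h$. Add elements of $X-\cl_N(Y)$ to $Y$, one at a time, until $r_N(Y)=\min\{r_N(X),h\}$. The resulting set has the required size, and contains no circuit of $M$.
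\end{proof}

\section{Proof of Theorem~\ref{main1}}
\label{proof1}

The proof consists of three lemmas about an excluded minor of large rank. The first, which is the longest, shows that it has no core. The idea is that a core forces the skeletons of the single-element deletions to agree, so that they combine into a skeleton of the whole matroid. The second lemma bounds the corank, and the third bounds the number of elements.

In all three lemmas, $s,t\ge2$ and $M$ is an excluded minor for $\cS_{s,t}$. We write $E=E(M)$, $r=r(M)$, and $r^*=r^*(M)$.

\begin{lemma}
\label{nocore}
If $r\ge3s-1$, then $M$ has no core.
\end{lemma}

\begin{proof}
Suppose that $M$ has a core. For each non-coloop $x$, choose a skeleton $N_x$ of $M\ba x$. Say it is an $(a_x,b_x)$-skeleton with $a_x+g_x$ spines, so that $b_x=r^*-1-g_x$. We repeatedly use two consequences of Lemma~\ref{circ}. First, the small circuits avoiding $x$ are the standard sets of $N_x$. Second, a core avoiding $x$ has $a_x+2$ parts, each of which is a spine of $N_x$. No element lies in all the circuits of a core, so $g_x\ge1$ for all $x$.

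\begin{sublemma}
\label{coloops}
There is a non-coloop $x$ with $b_x\ge1$, and $M$ has no coloops.
\end{sublemma}

Since $M\notin\cS_{s,t}$, we have $M^*\notin\cS_{1,s}$. If $r^*=2$, then every element outside a core is a coloop, and Lemma~\ref{one} gives $M^*\in\cS_{1,s}$. So $r^*\ge3$.

Suppose that every $b_x$ is zero. Then $M^*/x\in\cS_{1,s}$ for each non-loop $x$ of $M^*$. Hence one of the four matroids of Lemma~\ref{one}(iii), with $s$ in place of $t$, is a spanning restriction of $M^*$. So $r^*=3$, and this restriction is $U_{2,3}\oplus U_{1,1}$. Let $x$ and $y$ be elements of its triangle. The parallel classes of $M^*/y$ have size at most two, so no element is parallel to $x$ in $M^*$. As $M^*/x$ has at most $2s+2$ non-loops, $M^*$ has at most $2s+3$ non-loops. But $|E|\ge3s+2$, so $M$ has at least $s-1$ coloops. Therefore $M$ has the rank-$s$ matroid $U_{1,3}\oplus U_{0,1}\oplus U_{s-1,s-1}$ as a proper minor. Take an $(a,b)$-skeleton of this minor with $a<s$. By Lemma~\ref{circ}(ii), the loop is standard, so $a=0$. By the same lemma, each of the three parallel pairs is then a spine. This is impossible, as spines are disjoint.

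Thus $b_x\ge1$ for some non-coloop $x$. For each $y\ne x$, the set $X=E-\{x,y\}$ satisfies $\nu_{N_x}(X)\ge a_x$ and $\delta_{N_x}(X)\le b_x$. By (\ref{exact}), $X$ is spanning, and (\ref{coloops}) follows.

\begin{sublemma}
\label{family}
For some $a<s$, there is a family $\cL$ of at least $a+2$ disjoint sets, each of size one or two, such that the small circuits of $M$ are precisely the unions of $a+1$ members of $\cL$.
\end{sublemma}

Choose $e$ to maximise $g_e$, and let $g=g_e$ and $a=a_e$. A core is not spanning, so it avoids some element, and hence $g\ge2$. Let $\cL_0$ be the set of spines of $N_e$, let $V$ be their union, and let $T=E-V$. Note that $e\in T$, and that any $a+2$ members of $\cL_0$ are the parts of a core. If every small circuit is contained in $V$, then we take $\cL=\cL_0$. So let $C$ be any small circuit not contained in $V$. If $x\in T$, then $a_x=a$ and each member of $\cL_0$ is a spine of $N_x$. By maximality, $N_x$ has no other spines, and so $x\in C$. Thus $T\subseteq C$. Choose $x\in V-C$, and let $S$ be the member of $\cL_0$ containing $x$.

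Assume that $g=2$, so that $V$ is a core. The small circuits $V-S$ and $C$ both avoid $x$. So $g_x=2$, their union $Z$ is a core, and $Z-(V-S)$ is a part of $Z$. This part contains $T$, so $|T|\le2$. As $M$ has no coloops,
$$2s+1\le3s-1\le r\le r(V)+|T|-1\le2s+1.$$
Equality holds throughout. Hence $|T|=2$, the set $T$ is a part of $Z$, and $r^*=3$. Each element of $V$ is now avoided by a circuit of $M|V$, and also by a circuit of $M|Z$ containing $T$. Each element of $T$ is avoided by two circuits of $M|V$. So $g_y\ge2$, and thus $b_y=0$, for every $y\in E$. This contradicts (\ref{coloops}).

Hence $g\ge3$. Then $a_x=a$, and each member of $\cL_0-\{S\}$ is a spine of $N_x$. As $C$ is standard for $N_x$, maximality shows that $N_x$ has exactly one further spine $L$, and that $T\subseteq L\subseteq(T\cup S)\cap C$. Thus $C$ is the union of $L$ and $a$ members of $\cL_0-\{S\}$, and so $C$ is disjoint from some member of $\cL_0$. We may therefore choose $S$ to be disjoint from $C$, and every such choice gives $L=T$. Hence $|T|\le2$, and $C$ is the union of $T$ and $a$ members of $\cL_0$. Moreover, the union of $T$ and any $a$ members of $\cL_0-\{S\}$ is a small circuit. Each $S'\in\cL_0$ is disjoint from one of these circuits, so we can repeat the argument with that circuit and $S'$ in place of $C$ and $S$. It follows that the union of $T$ and any $a$ members of $\cL_0$ is a circuit. Thus (\ref{family}) holds with $\cL=\cL_0\cup\{T\}$.

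\medskip

Let $N$ be the matroid on $E$ whose circuits are the members of $\cL$.

\begin{sublemma}
\label{bad}
The union $Z$ of the members of $\cL$ is a core with these members as its $a+2$ parts. Furthermore, $M$ has a circuit $C$ such that $|C|\ge2s+1$, $r_N(C)\le r-a$, and $C\cup Z=E$.
\end{sublemma}

Consider a union of $a+2$ members of $\cL$. A subset with more than $2s$ elements omits at most one element of this union, and so properly contains a small circuit. Hence all circuits in the union are small, and the $a+2$ members are the parts of a core.

Suppose that at least $a+2$ members of $\cL$ avoid an element $x$. Then $a_x=a$, and every member avoiding $x$ is a spine of $N_x$. There are no other spines, as each spine of $N_x$ lies in a small circuit avoiding $x$. Thus $N_x=N\ba x$.

Let $b=r^*+a-|\cL|$, and let $y\in Z$. If $|\cL|\ge a+3$, then the last paragraph gives $g_y=|\cL|-a-1$. If $|\cL|=a+2$, then exactly one small circuit avoids $y$, and the same equation holds. Hence $b=b_y<t$. Since $M$ has no skeleton, Lemma~\ref{build} yields a circuit $C$ that is not small and satisfies $r_N(C)\le r-a$. By Lemma~\ref{circ}(ii) applied to $M\ba x$, this circuit contains every element $x$ that is avoided by $a+2$ members of $\cL$. As $C\ne E$, we deduce that $|\cL|=a+2$ and $E-Z\subseteq C$. This proves (\ref{bad}).

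\begin{sublemma}
\label{contract}
There is an element $e\in C$ such that $Z-\{e\}$ is a core of $M/e$ whose parts are the spines of $N/e$, and which contains two circuits of $M/e$ of size at most $r-s$. If $C$ contains a member of $\cL$, then $e$ can be chosen in such a member.
\end{sublemma}

Suppose that $C$ contains $S\in\cL$, and let $e\in S$. As $S$ is not a circuit of $M$, we have $a\ge1$. So $(M|Z)^*\ba e$ has rank two, and $Z-\{e\}$ is a core of $M/e$ with the stated parts. The $a+1$ sets $Z-S'-\{e\}$, for $S'\in\cL-\{S\}$, are circuits of $M/e$ of size at most $2s-1\le r-s$.

If $C$ contains no member of $\cL$, then $2s+1\le|C|\le r-a$, and so $2a+2\le r-s$. Choose $e\in E-\cl(Z)$. Then $e\in C$ and $(M/e)|Z=M|Z$. Each circuit of $M|Z$ has at most $2a+2$ elements, so (\ref{contract}) holds.

\medskip

Choose $e$ as in (\ref{contract}), in a member of $\cL$ contained in $C$ if there is one. Let $N'$ be an $(a',b')$-skeleton of $M/e$ with $a'<s$. Then $r(M/e)\ge2s$ and $r(M/e)-a'\ge r-s$. By Lemma~\ref{circ}(ii) and (iv), each spine of $N/e$ is a spine of $N'$, and $a'=a-1+r_N(\{e\})$. Therefore
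$$r_{N'}(C-\{e\})\le r_N(C)-r_N(\{e\})\le r(M/e)-a',$$
and so the circuit $C-\{e\}$ of $M/e$ is standard for $N'$. It has at least $2s$ elements, so $a'=a=s-1$, and $C-\{e\}$ is a union of $s$ two-element spines.

If $e\in S\subseteq C$ for some $S\in\cL$, then $a'=a$ implies that $S-\{e\}$ is a one-element spine of $N'$ in $C-\{e\}$, a contradiction. So $C$ contains no member of $\cL$, and $|C|=r_N(C)\le r-s+1$. Choose $x\notin C$. By Lemma~\ref{circ}(ii), $C$ is standard for $N_x$, and hence small. This contradiction proves the lemma.
\end{proof}

\begin{lemma}
\label{corank}
If $r\ge3s-1$, then $r^*\le t$.
\end{lemma}

\begin{proof}
Suppose that $r^*\ge t+1\ge3$, and let $E_0$ be the set of non-coloops of $M$. For $x\in E_0$, an $(a,b)$-skeleton of $M\ba x$ with $a<s$ and $b<t$ has $r^*-1+a-b\ge a+1$ spines. By Lemmas~\ref{circ}(iii) and~\ref{nocore}, it has exactly $a+1$. So exactly one small circuit avoids $x$. It follows that $M$ has at least two small circuits, and that any two have union $E_0$. Since $\nu_M(E_0)=r^*\ge3$, none of them is a loop.

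Let $C$ be a small circuit, and let $e\in C$. Take an $(a,b)$-skeleton of $M/e$ with $a<s$ and $b<t$. As $|C-\{e\}|\le2s-1\le r(M/e)-a$, the circuit $C-\{e\}$ is standard. There are $r^*+a-b\ge a+2$ spines, so some spine $L$ avoids $C$. Replace a largest spine in $C-\{e\}$ by $L$ to get a circuit $C'$ of $M/e$. If $a<s-1$, then $|C'|\le2s-2$. If $a=s-1$, then $C-\{e\}$ contains a one-element spine, and hence so does $C'$. In either case $|C'|\le2s-1$, so $C'$ or $C'\cup\{e\}$ is a small circuit of $M$ other than $C$. Thus $E_0=C\cup L$. But $(C-\{e\})\cup L$ is a core of $M/e$, so $r^*=\nu_M(E_0)=2$, a contradiction.
\end{proof}

The first bound in the next lemma comes from a variant of Katona's permutation proof~\cite{kat74} of Bollob\'as's set-pair inequality~\cite{bol65}. The second comes from a standard branching argument, and is needed only for Theorem~\ref{main2}.

\begin{lemma}
\label{count}
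If $r\ge4s$, then
\begin{enumerate}[{\rm (i)}]
\item $\displaystyle |E|\le2s+\sum_{j=0}^{s-1}(t+j)\binom{2s+t-2-j}{t+j}$, and
\item $|E|\le2s+s(s+t)(2s)^{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{corank}, $r^*\le t$. Each single-element deletion of $M$ has rank at least $4s-1$, so its circuits of size at most $2s+1$ are standard for any skeleton. Thus $M$ has no circuit of size $2s+1$. If $M$ had two small circuits, then their union would be non-spanning. Deleting an element outside it would give a skeleton with two standard sets, and hence a core, contrary to Lemma~\ref{nocore}. So $M$ has at most one small circuit. Let $D$ be this circuit if it exists, and let $D=\emptyset$ otherwise.

\begin{sublemma}
\label{pairs}
For each $e\in E-D$, there are an integer $j(e)\in\{0,1,\ldots,s-1\}$, a hyperplane $W_e$ of $M^*$ containing $e$, and a set $A_e\subseteq E-W_e$ such that
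\begin{enumerate}[{\rm (a)}]
\item $|W_e|\le t+j(e)$ and $|A_e|\le2(s-1-j(e))$, and
\item if $j(e')=j(e)$, then $W_{e'}$ meets $A_e\cup\{e\}$.
\end{enumerate}
\end{sublemma}

Let $e\in E-D$, and note that $e$ is not a loop. Take an $(a,b)$-skeleton of $M/e$ with $a<s$ and $b<t$, and add $e$ to it as a coloop to obtain a matroid $N$. Each small circuit of $M/e$ comes from a circuit of $M$ of size at most $2s+1$, so $M/e$ and $M$ have the same small circuits. By Lemma~\ref{circ}(v), these are the unions of $a+1$ spines. Applying Lemma~\ref{circ}(ii) to $M/e$, we get
\begin{equation}
\label{long}
r_N(C-\{e\})\ge r-a\quad\text{for each circuit $C\ne D$ of $M$.}
\end{equation}
As $N$ is not an $(a,b)$-skeleton of $M$, Lemma~\ref{build} gives a circuit $C_e\ne D$ with $r_N(C_e)\le r-a$. By (\ref{long}), equality holds and $e\notin C_e$.

Let $j(e)=r-|C_e|$, let $W_e=E-C_e$, and let $A_e$ be the union of the spines in $C_e$. The number of these spines is $|C_e|-r_N(C_e)=a-j(e)$, and it lies between $0$ and $a$. So $0\le j(e)\le s-1$ and, as $|W_e|=r^*+j(e)$, part (a) holds. If $j(e')=j(e)$ and $A_e\cup\{e\}\subseteq C_{e'}$, then
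$$r_N(C_{e'}-\{e\})\le|C_e|-1-(a-j(e))=r-a-1,$$
contradicting (\ref{long}). This proves (\ref{pairs}).

\medskip

Fix $j$, and let $E_j=\{e\in E-D: j(e)=j\}$. Order $E$ uniformly at random. Call $e\in E_j$ {\em separating} if all of $W_e-\{e\}$ comes before $e$ and all of $A_e$ comes after $e$. If $e'$ and $e$ are both separating, with $e'$ before $e$, then $W_{e'}$ avoids $A_e\cup\{e\}$, contradicting (\ref{pairs}). So at most one element of $E_j$ is separating. The probability that $e$ is separating is the reciprocal of
$$|W_e|\binom{|W_e|+|A_e|}{|W_e|},$$
and this number is at most $(t+j)\binom{2s+t-2-j}{t+j}$. Hence $|E_j|\le(t+j)\binom{2s+t-2-j}{t+j}$. Summing over $j$ gives (i).

For (ii), choose a maximal sequence $e_1,e_2,\ldots,e_m$ in $E_j$ such that $e_i\notin W_{e_l}$ whenever $l<i$. The hyperplanes $W_{e_i}$ are distinct and cover $E_j$, so $|E_j|\le(s+t)m$. By (\ref{pairs}), $W_{e_l}$ meets $A_{e_i}$ whenever $l<i$. We show by induction that a flat $F$ of $M^*$ with $\delta_{M^*}(F)=d\ge1$ lies in at most $(2s)^{d-1}$ of these hyperplanes. This is clear if $d=1$. If $d\ge2$, let $W_{e_i}$ be the last one containing $F$. Every other one containing $F$ contains $\cl_{M^*}(F\cup\{x\})$ for some $x\in A_{e_i}$, and $x\notin F$. So there are at most $1+(2s-2)(2s)^{d-2}\le(2s)^{d-1}$ in total. Taking $F=\cl_{M^*}(\emptyset)$ gives $m\le(2s)^{t-1}$, and (ii) follows.
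\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
It suffices to prove (i) and (ii). First let $s=1$. By Lemma~\ref{one}, the excluded minors are $U_{1,3}$ and $U_{2,3}$ if $t=1$, and are the four matroids listed there if $t\ge2$. Each has at most $2t+1$ elements, and each of rank greater than one has corank at most $t$. So the theorem holds. By duality, we may now assume that $s,t\ge2$.

Part (ii) is Lemma~\ref{corank} and its dual. For (i), if $r(M)<4s$ and $r^*(M)<4t$, then $|E(M)|<4(s+t)$, which suffices. So, by duality, we may assume that $r(M)\ge4s$. Since $\sum_k\binom{n-k}{k}=f_{n+1}$, taking $n=2s+2t-2$ in Lemma~\ref{count}(i) gives
$$|E(M)|\le2s+(s+t-1)f_{2s+2t-1}\le(s+t)f_{2s+2t-1},$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{main2}}
\label{proof2}

We construct two families of excluded minors. The first has many elements, and the second attains the rank bound in Theorem~\ref{main1}(ii).

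The first family is based on the padded complete hypergraphs used in the study of $\tau$-critical hypergraphs (see Tuza~\cite{tuz85}). Let $s\ge4$ and $t\ge2$, let $\rho=s-1$, and let $1\le k\le\rho-1$. Take a set $B$ of size $k+2t-2$. For each $k$-element subset $A$ of $B$, take a set $P_A$ of $\rho-k$ new elements, these sets being pairwise disjoint, and let $H_A=A\cup P_A$. The union $E$ of the sets $H_A$ satisfies
\begin{equation}
\label{size}
|E|=k+2t-2+(\rho-k)\binom{k+2t-2}{k}>\rho+2t,
\end{equation}
where the inequality holds because $k\ge2$ or $\rho-k\ge2$.

A family $\cH$ of $\rho$-element subsets of $E$ is {\em admissible} if it contains every $H_A$, each of its other members contains at least $k+1$ elements of $B$, and any two of its members share at most $\rho-2$ elements. The sets $H_A$ alone form an admissible family. By the last condition, an admissible family is the set of circuit-hyperplanes of a rank-$\rho$ sparse paving matroid $M(\cH)$ on $E$. In this matroid, every set outside $\cH$ is independent or spanning.

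\begin{lemma}
\label{large}
If $\cH$ is admissible, then $M(\cH)$ is an excluded minor for $\cS_{s,t}$.
\end{lemma}

\begin{proof}
Let $M=M(\cH)$.

\begin{sublemma}
\label{notin}
$M\notin\cS_{s,t}$.
\end{sublemma}

Suppose that $N$ is an $(a,b)$-skeleton of $M$ with $a\le\rho$ and $b<t$. Then $r(N)=\rho-a+b\ge b$. If $r(N)>b$, then, by (\ref{delta}), the complement of $b+1$ rank-one components of $N$ does not span $M$. So $|E|\le\rho+2t$, contradicting (\ref{size}). Hence $r(N)=b$ and $a=\rho$. The set $T$ of non-loops of $N$ has at most $2t-2$ elements. By (\ref{exact}), every $\rho$-element set avoiding $T$ spans $M$, so $T$ meets every $H_A$. Write $|T\cap B|=2t-2-i$. Then $\binom{k+i}{k}\ge i+1$ of the sets $A$ avoid $T$, while $T$ meets at most $i$ of the sets $P_A$. This contradiction proves (\ref{notin}).

\begin{sublemma}
\label{minors}
For each $e\in E$, both $M\ba e$ and $M/e$ are in $\cS_{s,t}$.
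\end{sublemma}

Choose $A$ with $e\in H_A$. The set $B-A$ avoids $e$ and meets every member of $\cH-\{H_A\}$. Let $N$ be a matroid on $E-\{e\}$ in which $B-A$ is partitioned into $t-1$ components isomorphic to $U_{1,2}$, and every other element is a loop. By (\ref{delta}), $N$ is a $(\rho,t-1)$-skeleton of $M\ba e$ provided that $r_M(X)\ge\min\{\rho,\nu_N(X)\}$ for all $X\subseteq E-\{e\}$. This is clear if $X$ is independent or spanning. Otherwise, $X\in\cH-\{H_A\}$, so $X$ meets $B-A$ and $\nu_N(X)\le\rho-1=r_M(X)$.

For all $X\subseteq E-\{e\}$, we also have $r_M(X\cup\{e\})\ge\min\{\rho,|X|\}$. By (\ref{delta}), the rank-$0$ matroid on $E-\{e\}$ is therefore a $(\rho,1)$-skeleton of $M/e$. This proves (\ref{minors}), and hence the lemma.
\end{proof}

\begin{lemma}
\label{sharp}
If $s\ge3$ and $t\ge5s+1$, then $\cS_{s,t}$ has an excluded minor of rank $3s-2$ and corank $t+1$.
\end{lemma}

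\begin{proof}
Begin with the rank-$3$ matroid consisting of an $s$-point line and two freely placed points. Replace the points of the line by parallel pairs $S_2,S_3,\ldots,S_{s+1}$, and replace the other two points by parallel classes $S_1$ and $Y$ of sizes $2$ and $2s-2$. Let $K$ be the dual of the resulting matroid, and let $Z=S_1\cup S_2\cup\cdots\cup S_{s+1}$. The circuits of $K$ are the $2s$-element sets $Z-S_i$ and $Y\cup S_1$, together with sets of size $4s-4\ge3s-1$.

Take the direct sum of $K$, a second copy of $K$, and $t-5s-1$ coloops, and let $M$ be its truncation to rank $3s-2$. Then $r^*(M)=t+1$. The small circuits of $M$ are those of the two copies of $K$, and every other circuit has $3s-1$ elements. A core has at most $2s+2$ elements and is a union of two small circuits. So $Z$ and its copy are the only cores of $M$.

Suppose that $M$ has an $(a,b)$-skeleton $N$ with $a<s$ and $b<t$. It has at least $a+2$ spines. By Lemma~\ref{circ}(iii) and symmetry, we may assume that each $S_i$ is a spine and $a=s-1$. Then $r_N(Y\cup S_1)\le2s-1=r(M)-a$, so $Y\cup S_1$ is standard. Hence $Y$ contains a spine, and therefore meets a core, a contradiction. Thus $M\notin\cS_{s,t}$.

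Let $e\in E(M)$. By symmetry, we may assume that $e\notin E(K)$. We apply Lemma~\ref{build} with $a=s-1$ to $M\ba e$ and to $M/e$. For $M\ba e$, let the spines of $N$ be $s$ pairs that partition $Y\cup S_1$ and each meet $Y$. Every other small circuit contains no spine, and every circuit of size $3s-1$ contains at most $s-1$ spines. So $r_N(C)\ge2s>r(M\ba e)-a$ for each circuit $C\ne Y\cup S_1$. Hence $N$ is an $(s-1,t-1)$-skeleton of $M\ba e$.

For $M/e$, let the spines of $N$ be $S_1,S_2,\ldots,S_{s+1}$. No small circuit of $M$ containing $e$ meets $E(K)$, so each $Z-S_i$ is a circuit of $M/e$. Any other circuit $C$ of $M/e$ is $Y\cup S_1$, or avoids $E(K)$ and has at least $2s-1$ elements, or has at least $3s-2$ elements and contains at most $s-1$ spines. In each case, $r_N(C)\ge2s-1>r(M/e)-a$. Hence $N$ is an $(s-1,t-1)$-skeleton of $M/e$, and $M$ is an excluded minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
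For (i), the dual of Lemma~\ref{one} gives $\mu(s,1)=2s+1$. So fix $t\ge2$. Taking $k=\lfloor s/2\rfloor$ in Lemma~\ref{large} and (\ref{size}) gives $\mu(s,t)=\Omega(s^{2t-1})$. Now let $M$ be any excluded minor. If $r(M)\ge4s$, then Lemma~\ref{count}(ii) gives $|E(M)|=O(s^{t+1})$, and $t+1\le2t-1$. If $r^*(M)\ge4t$, then the dual of Lemma~\ref{count}(i) gives
$$|E(M)|\le2t+\sum_{j=0}^{t-1}(s+j)\binom{s+2t-2-j}{2t-2-2j}=O(s^{2t-1}).$$
Otherwise, $|E(M)|<4(s+t)$. Thus (i) holds.

For (ii), take $s=t\ge4$ and $k=t-2$ in Lemma~\ref{large}. Together with Theorem~\ref{main1}, this gives
$$\binom{3t-4}{t-2}\le\mu(t,t)\le2tf_{4t-1}.$$
The $t$th roots of the outer terms tend to $27/4$ and to $\big((1+\sqrt5)/2\big)^4=(7+3\sqrt5)/2$, respectively.

For (iii), Theorem~\ref{main1} shows that each excluded minor for $\cS_{t,t}$ has $2^{O(t)}$ elements, and has rank or corank at most $3t$. It is determined by its bases, or by its cobases, so there are at most $2^{2^{O(t^2)}}$ excluded minors. For the lower bound, we use the method of Graham and Sloane~\cite{gs80}. Let $s=t$ be large, and put $k=\lfloor t/2\rfloor$, $d=\rho-k-1$, and $m=\binom{k+2t-2}{k}\ge2^k$. Form a set $P$ by choosing one element from each $P_A$, and identify $P$ with $\mathbb Z_m$. There is a family $\mathcal R$ of at least $\binom md/m=2^{\Omega(t^2)}$ subsets of $P$ that all have size $d$ and all have the same sum. Any two of them share at most $d-2$ elements. Fix a $(k+1)$-element subset $B_0$ of $B$. For $R\in\mathcal R$, the set $B_0\cup R$ meets each $H_A$ in at most $k+1\le\rho-2$ elements. So adding any collection of these sets to the sets $H_A$ gives an admissible family. By Lemma~\ref{large}, there are at least $2^{|\mathcal R|}/|E|!$ non-isomorphic excluded minors. Since $|E|!=2^{2^{O(t)}}$, part (iii) follows.

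Finally, (iv) is witnessed by $U_{1,2t+1}$ when $s=1$, by the excluded minor $P_8$ for $\cS_{2,2}$~\cite{bas25} when $s=2$, and by Lemma~\ref{sharp} when $s\ge3$.
\end{proof}

\end{document}
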